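\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\red}{\mathrm{red}}

\title{Khovanov and instanton homology of marked alternating links:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong proved that the marked Khovanov homology of an alternating projection is a marked link invariant, that for non-split links it is independent of the marking data $\omega$, and that its spectral sequence to singular instanton homology collapses at $E_2$. We give a short proof of these results. One induction on crossings computes the homology for every $\omega$, without moving any marked point. The collapse then follows from Kronheimer and Mrowka's lower bound for knots by counting dimensions in a skein triangle.
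\end{abstract}

\section{Introduction}

Coefficients are in $\ff=\zz/2$ unless otherwise stated. Other fields of characteristic $2$ are covered by extension of scalars.

A \emph{marked link} is a link $L\subset S^3$ together with a compact $1$-manifold $\omega\subset S^3$ such that $\omega\cap L=\partial\omega$. In \cite{KM_unknot}, Kronheimer and Mrowka associated to it a singular instanton homology $I^\#(L,\omega)$, in which $\omega$ is dual to $w_2$ of the bundle. Their cube of resolutions gives a spectral sequence abutting to $I^\#(L,\omega)$, whose first page is the following complex.

Let $D\subset S^2$ be a projection of $L$, with $\omega$ disjoint from small balls around the crossings. The points of $\partial\omega$ are the \emph{marked points}. A circle of a resolution, or a connected piece of a projection, is \emph{even} or \emph{odd} according to the number of marked points on it. A vertex $v\in\{0,1\}^n$ of the cube is \emph{even} if every circle of its resolution $D_v$ is even. Let $A=\ff[x]/x^2$, with multiplication $m$ and with comultiplication
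\[\Delta(1)=1\otimes x+x\otimes 1,\qquad \Delta(x)=x\otimes x.\]

\begin{defn}[\cite{Gong,SS}]
The complex $C(D,\partial\omega)$ has $A^{\otimes c}$ at each even vertex with $c$ circles, and $0$ at all other vertices. Its differential $d$ is the sum of the merge maps $m$ and split maps $\Delta$ along the edges that join even vertices. Given a basepoint $p$, the reduced complex $C_\red(D,\partial\omega)$ is the quotient in which the factor $A$ of the circle through $p$ is replaced by $A/(x)$. The homology groups are denoted $H(D,\partial\omega)$ and $H_\red(D,\partial\omega)$.
\end{defn}

For general projections these groups change under Reidemeister moves, and when a marked point slides through a crossing. Gong showed that for alternating projections they are invariants, as ungraded vector spaces \cite[Theorem 1.3]{Gong}. We prove this in the following explicit form.

\begin{thm}\label{main}
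Let $D$ be an alternating projection of a marked link $(L,\omega)$. Let $D^1,\dots,D^s$ be its connected pieces and $L^1,\dots,L^s$ the corresponding sublinks. Then, for any basepoint,
\[\dim H(D,\partial\omega)=2\dim H_\red(D,\partial\omega)=
\begin{cases}
\prod_{j=1}^s 2\det(L^j)&\text{if every $D^j$ is even,}\\
0&\text{otherwise.}
\end{cases}\]
Both groups are independent of the alternating projection of $L$, and are unchanged when a marked point is moved along its component. If $L$ is non-split, they are independent of $\omega$.
\end{thm}

The formula also gives a short route to \cite[Theorem 1.4 and Corollary 1.5]{Gong}.

\begin{thm}\label{collapse}
For every alternating projection $D$, connected or not, and every $\omega$, the spectral sequence from $H(D,\partial\omega)$ to $I^\#(L,\omega)$ collapses at $E_2$.
\end{thm}

\begin{cor}\label{cor}
If $L$ is a non-split alternating link, then $\dim I^\#(L,\omega)=2\det(L)$ for every $\omega$.
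\end{cor}

In \cite{Gong}, invariance is proved by comparing different markings. Gong builds a second complex in which one crossing is left unresolved, and shows through several case analyses that it has the same homology as the first. We need no second complex and no comparison of markings. Instead we show that for a connected projection $H_\red$ lies in a single degree, so that its dimension is additive under resolving a crossing.

This kind of induction goes back to Lee \cite{Lee}, and was extended to quasi-alternating links by Manolescu and Ozsv\'ath \cite{MO}. The closest earlier use of it is by Scaduto and Stoffregen \cite{SS}, who write $\mathrm{Hd}$ for $H_\red$ and note its invariance under Reidemeister I moves. They apply the induction to twisted Khovanov homology, a link invariant which is the abutment of a spectral sequence starting at $H_\red$. Their result therefore bounds $H_\red$ only from below. Our observation is that, for alternating projections, the induction can be run on $H_\red$ itself. The only move it requires is the removal of a nugatory crossing, and a parity argument shows that this works for any marking.

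For Theorem \ref{collapse} we keep Gong's idea of doubling a crossing to lower the number of components. In \cite{Gong} this is followed by the construction of a splitting of Khovanov complexes and a lifting argument through the pages of the spectral sequence. Here those steps are replaced by one inequality of dimensions. As in \cite{Gong}, the gauge theory comes from Kronheimer and Mrowka; we state what we use in Section \ref{sec_collapse}.

No result of \cite{Gong} is assumed. The separate theorems of that paper on filtrations and on binary dihedral representations are not treated here.

\section{The marked Khovanov complex}

In this section the marked points may be any finite set of points away from the crossings. They are inherited by partial resolutions, and we omit them from the notation.

We identify $A^{\otimes c}$ with $\ff[x_1,\dots,x_c]/(x_1^2,\dots,x_c^2)$. For a point $q$ on the projection, $x_q$ denotes multiplication by the variable of the circle through $q$. It commutes with $m$ and $\Delta$. In this notation $C_\red(D)=C(D)/x_pC(D)$.

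The following lemma holds for all projections. Its two arguments come from \cite{SS} and \cite{Shu} respectively.

\begin{lemma}\label{basic}
We have $d^2=0$, and $C(D)\cong C_\red(D)\oplus C_\red(D)$ as complexes.
\end{lemma}

\begin{proof}
On the ordinary Khovanov complex, let $X=\sum x_q$, summed over the marked points. This is a chain map with $X^2=0$, and it vanishes at even vertices. At any other vertex it is multiplication by a non-zero linear form. We may take that form as one of the variables, so there $\ker X=\operatorname{im}X$. Hence $C(D)=\ker X/\operatorname{im}X$, and $d$ is induced by the Khovanov differential.

Next let $\nu=\sum_i\partial/\partial x_i$ at each vertex. In characteristic $2$ this operator is well defined and commutes with $m$ and $\Delta$, hence with $d$. Since $\nu x_p=1+x_p\nu$, the chain map $\nu x_p$ induces a section of $C(D)\to C_\red(D)$. The kernel $x_pC(D)$ of this quotient map is isomorphic to $C_\red(D)$ by multiplication by $x_p$.
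\end{proof}

\subsection{Alternating projections with marked points}

Let $D$ be connected and alternating. Its regions then have a checkerboard colouring in which, at every crossing, the $1$-resolution joins the two black corners. Every partial resolution of $D$ is alternating and inherits a colouring with this property.

Let $b(v)$ be the number of black regions of $S^2\setminus D_v$. For a monomial $y$ at the vertex $v$, with polynomial degree $\deg y$, put
\[\delta(y)=\deg y-b(v)+1.\]
This defines a grading on $C(D)$ and on $C_\red(D)$. It is the usual diagonal grading, normalised so that it needs no shift when a crossing is resolved.

\begin{lemma}\label{grading}
Along an edge of the cube, $b$ drops by $1$ if the edge is a merge and is unchanged if it is a split. Consequently $d$ raises $\delta$ by $1$.
\end{lemma}

\begin{proof}
Moving along an edge attaches a black band across a white region. If the band joins two different black regions, then its ends lie on different circles. The edge is then a merge, and $b$ drops by $1$.

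If both ends lie on the same black region, then $b$ is unchanged. A black region and a white region share at most one boundary circle, since every circle separates $S^2$. So both ends lie on one circle, and the edge is a split.

Finally, $m$ preserves $\deg$ and $\Delta$ raises it by $1$.
\end{proof}

Let $\tau(D)$ be the number of resolutions of $D$ that consist of a single circle.

\begin{propn}\label{thin}
Let $D$ be a connected alternating projection with an even number of marked points. Then $H_\red(D)$ is concentrated in $\delta=0$ and has dimension $\tau(D)$.
\end{propn}

\begin{proof}
We induct on the number of crossings. If there are none, then $D$ is an even circle, and $C_\red(D)$ is spanned by $1$, which has $\delta=0$.

Otherwise choose any crossing, and let $D_0$ and $D_1$ be the two projections obtained by resolving it. Then $\tau(D)=\tau(D_0)+\tau(D_1)$, and $C_\red(D)$ is the cone of the edge map
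\[f:C_\red(D_0)\to C_\red(D_1),\]
which raises $\delta$ by $1$. If $D_0$ and $D_1$ are both connected, then by induction both homologies lie in $\delta=0$. So $f$ vanishes on homology, and $H_\red(D)\cong H_\red(D_0)\oplus H_\red(D_1)$, as required.

Now suppose that one of the two is disconnected, and call it $D_\sqcup$. Since $D$ is connected, $D_\sqcup$ has exactly two pieces, each containing one of the two arcs at the resolved crossing. The other projection, $D_\#$, is a connected sum of these pieces, so it is connected. As $\tau(D_\sqcup)=0$, it suffices to find a $\delta$-preserving isomorphism $H_\red(D)\cong H_\red(D_\#)$. The two pieces of $D_\sqcup$ have the same parity, which leaves two cases.

\begin{enumerate}
\item \emph{Both pieces are odd.} Then every resolution of $D_\sqcup$ has an odd circle, so $C_\red(D)=C_\red(D_\#)$.

\item \emph{Both pieces are even.} Resolve the remaining crossings in any way. The resolution of $D_\sqcup$ has two circles $a,a'$ at the chosen crossing, one from each piece, and these are merged in the resolution of $D_\#$. If all the other circles are even, then $a$ and $a'$ are even too, because each piece is even. Hence $D_\sqcup$ and $D_\#$ have the same even vertices.

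The saddles at the chosen crossing therefore give a short exact sequence of complexes
\[0\to C(D_\#)\xrightarrow{\ \Delta\ }C(D_\sqcup)\xrightarrow{\ m\ }C(D_\#)\to 0.\]
Indeed, at each even vertex this is the sequence $0\to A\to A\otimes A\to A\to0$, tensored with the factors of the other circles, and that sequence is exact because $m\Delta=0$ in characteristic $2$. The terms are free over $\ff[x_p]/x_p^2$, so the reduced sequence is exact as well.

One of its two maps is $f$. Call the other $g:C_\red(D_1)\to C_\red(D_0)$. By Lemma \ref{grading}, $g$ preserves $\delta$: if $g=m$, it undoes a split and changes neither $\deg$ nor $b$, while if $g=\Delta$, it undoes a merge and raises both by $1$.

If $f=\Delta$, then $f$ is injective, so its cone is quasi-isomorphic to $\operatorname{coker}f$. If $f=m$, then $f$ is surjective, so its cone is quasi-isomorphic to $\ker f$. In either case $g$ identifies this complex with $C_\red(D_\#)$.\qedhere
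\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complex $C(D)$ is the tensor product of the complexes $C(D^j)$, and $C(D^j)=0$ if $D^j$ is odd. If every piece is even, Lemma \ref{basic} and Proposition \ref{thin} give
\begin{equation}\label{count}
\dim H(D)=2\dim H_\red(D)=\prod_{j=1}^s2\tau(D^j).
\end{equation}
It is classical that $\tau(D^j)=\det(L^j)>0$. The one-circle resolutions correspond to the spanning trees of the connected graph whose vertices are the black regions and whose edges are the crossings. Up to sign, a reduced Laplacian of this graph is a Goeritz matrix \cite[Chapter 9]{Lickorish}, so the matrix-tree theorem applies. This proves the formula.

Split links have determinant zero, so each $L^j$ is non-split. Thus two components of $L$ belong to the same $L^j$ exactly when no sphere in $S^3\setminus L$ separates them, and the sublinks $L^j$ are determined by $L$. The formula therefore depends only on $L$ and on the parity of the number of marked points on each component. If $L$ is non-split, then $s=1$, and $D$ is even because $\partial\omega$ has an even number of points.
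\end{proof}

\section{Collapse of the spectral sequence}\label{sec_collapse}

We use the following results of Kronheimer and Mrowka \cite{KM_unknot}.

\begin{enumerate}
\item[(a)] (Section 4.) The groups $I^\#$ are functorial, up to sign, for link cobordisms $S\subset[0,1]\times S^3$ equipped with a surface representing $w_2$. Two such surfaces with the same ends give the same map, up to sign, if their difference vanishes in $H_2([0,1]\times S^3,S;\zz/2)\cong H_1(S;\zz/2)$. In particular, a mod $2$ null-homology of $\omega$ in $(S^3,L)$ gives an isomorphism $I^\#(L,\omega)\cong I^\#(L,\emptyset)$.

\item[(b)] (Section 6.) For any set of crossings, there is a spectral sequence abutting to $I^\#(L,\omega)$ with $E_1=\bigoplus_vI^\#(L_v,\omega)$, where $L_v$ runs over the resolutions at those crossings. The differential $d_1$ is given by the saddle cobordisms. For a single crossing this is the unoriented skein triangle.

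\item[(c)] (Section 8.) For an unlink with $c$ components and $\omega=\emptyset$, the integral group $I^\#$ is $(\zz[x]/x^2)^{\otimes c}$. The birth of a circle inserts a factor $1$, and merges and splits induce $m$ and $\Delta$.

\item[(d)] (Section 5.5.) For $\omega=\emptyset$, the complex of a split union is quasi-isomorphic to the tensor product of the complexes of its parts. Hence $\dim_\ff I^\#$ is multiplicative under split union.
\end{enumerate}

The edges in (b) run from the $1$-resolution to the $0$-resolution, so strictly the complex that appears is that of the mirror projection. By Theorem \ref{main} this affects none of our dimensions, and we suppress it.

The next lemma identifies the spectral sequence named in Theorem \ref{collapse}. It is stated in \cite{Gong}, and we include the verification for completeness.

\begin{lemma}\label{firstpage}
When all crossings are resolved, $(E_1,d_1)$ is $C(D,\partial\omega)$.
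\end{lemma}

\begin{proof}
If $L_v$ has an odd circle, then a sphere enclosing that circle alone meets $\omega$ an odd number of times. The bundle on this sphere admits no flat connection, so $I^\#(L_v,\omega)=0$.

At an even vertex, a null-homology of $\omega$ identifies the group with $A^{\otimes c}$. We claim that the identification does not depend on the null-homology. Two choices differ by a class in $H_2(S^3,L_v;\zz/2)\cong H_1(L_v;\zz/2)$, which defines an automorphism $\phi$ of the integral group. Over $\zz$ we have $m\Delta(1)=2x$. So by (c), each monomial, multiplied by a power of $2$, is the image of $1$ under a cobordism $S$ from the empty link made of discs and once-punctured tori. The map $H_1(L_v;\zz/2)\to H_1(S;\zz/2)$ is zero, so by (a), $\phi$ fixes each monomial up to sign. Thus $\phi$ is the identity mod $2$.

For an edge between even vertices, the saddle cobordism has genus zero, so its first homology is generated by its boundary circles. We may therefore choose the null-homologies at its two ends so that its bundle data becomes trivial. By (c), the edge map is $m$ or $\Delta$.
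\end{proof}

The lower bound for knots is also due to Kronheimer and Mrowka.

\begin{lemma}\label{knots}
For every knot $K$, we have $\dim I^\#(K,\emptyset)\geq2\det(K)$.
\end{lemma}

\begin{proof}
Write $I^\natural$ for reduced singular instanton homology and $KHI$ for sutured instanton knot homology. Then
\[\dim I^\#(K;\ff)=2\dim I^\natural(K;\ff)\geq2\dim I^\natural(K;\qq)=2\dim KHI(K)\geq2\det(K).\]
The first equality is \cite[Lemma 7.7]{KM_Tait} and the second is \cite[Proposition 1.4]{KM_unknot}. The first inequality is the universal coefficient theorem. The second holds because the graded Euler characteristic of $KHI(K)$ is, up to sign, the Alexander polynomial \cite{KM_Alex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Put $h(D)=\dim H(D,\partial\omega)$ and $i(D)=\dim I^\#(L,\omega)$. The spectral sequence gives $i(D)\leq h(D)$, with equality exactly when it collapses at $E_2$. If some piece of $D$ is odd, then $h(D)=0$ and we are done. So assume that all pieces are even. We prove $i(D)\geq h(D)$ by induction on the number of components of $L$.

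Suppose first that no crossing involves two different components, as happens when $L$ is a knot. Then each $L^j$ is a knot with an even number of marked points, so $\omega$ is null-homologous mod $2$ in $(S^3,L)$. By (a), (d), Lemma \ref{knots} and Theorem \ref{main},
\[i(D)=\prod_j\dim I^\#(L^j,\emptyset)\geq\prod_j2\det(L^j)=h(D).\]

Otherwise choose a crossing between two different components. Inside its ball, replace this half twist by two half twists of the same handedness. The result is an alternating projection $D'$, with the same $\omega$. The two resolutions of one of the new crossings are $D$ and an alternating projection $D''$, which is a resolution of $D$ at the chosen crossing with a kink added.

In both $D'$ and $D''$, the two components through the chosen crossing have been joined into one. So the piece containing that crossing remains connected and even in both, and the other pieces are untouched. Since $\tau$ is additive under resolving a crossing, (\ref{count}) gives $h(D')=h(D)+h(D'')$. Moreover $D'$ has one component fewer than $D$, so $h(D')=i(D')$ by induction. The skein triangle now yields
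\[h(D)+h(D'')=i(D')\leq i(D)+i(D'')\leq i(D)+h(D''),\]
and therefore $h(D)\leq i(D)$.
\end{proof}

Corollary \ref{cor} follows by combining Theorem \ref{collapse} with the case $s=1$ of Theorem \ref{main}.

\begin{thebibliography}{9}

\bibitem{Gong} S. Gong, \emph{Khovanov homology and binary dihedral representations for marked links}, arXiv:1801.02585 (2018).

\bibitem{KM_Alex} P. B. Kronheimer and T. S. Mrowka, \emph{Instanton Floer homology and the Alexander polynomial}, Algebr. Geom. Topol. 10 (2010), 1715--1738.

\bibitem{KM_unknot} P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011), 97--208.

\bibitem{KM_Tait} P. B. Kronheimer and T. S. Mrowka, \emph{Tait colorings, and an instanton homology for webs and foams}, J. Eur. Math. Soc. 21 (2019), 55--119.

\bibitem{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005), 554--586.

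\bibitem{Lickorish} W. B. R. Lickorish, \emph{An Introduction to Knot Theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of the G\"okova Geometry-Topology Conference 2007; arXiv:0708.3249.

\bibitem{SS} C. Scaduto and M. Stoffregen, \emph{Two-fold quasi-alternating links, Khovanov homology and instanton homology}, Quantum Topol. 9 (2018); arXiv:1605.05394.

\bibitem{Shu} A. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. 225 (2014), 343--364.

\end{thebibliography}

\end{document}
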